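# A short proof of Matringe's theorems on linear periods and the exterior square functional equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matringe determined which maximal Levi subgroups of $GL_n(F)$ can distinguish a generic or a discrete series representation. He also proved the local functional equation of the exterior square $L$-function of $GL_{2m}(F)$. We derive both results, in full generality, from one elementary lemma on equivariant distributions. The first takes a single Fourier transform and no induction. The second is reduced directly to the uniqueness of Whittaker functionals.

## 1. Statements and background

Let $F$ be a non-archimedean local field, with ring of integers $\mathcal O$, uniformizer $\varpi$ and a nontrivial additive character $\theta$. Put $G_n=GL_n(F)$, and embed $G_k$ in the upper left corner of $G_n$. Let $N_n$ be the upper unitriangular group. Let $P_n$ be the stabilizer of the row $e_n=(0,\dots,0,1)$.

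Representations and characters are smooth and complex. *Generic* includes irreducible. *Discrete series* means irreducible and, up to a twist, square-integrable modulo the centre. An *$(R,\chi)$-form* on a module $E$ is a linear form with $\lambda(hv)=\chi(h)\lambda(v)$ for $h\in R$, $v\in E$. We write $\mathcal S(X)$ for the locally constant, compactly supported functions on $X$.

The paper [M2] has two main results, and we prove both.

**Theorem A** ([M2, Theorems 3.1 and 3.2]). *Let $n=p+q$ with $p\ge q\ge1$, and let $\mu$ be any character of the maximal Levi subgroup $H=G_p\times G_q$. Suppose that a representation $\pi$ of $G_n$ has a nonzero $(H,\mu)$-form.*

1. *If $\pi$ is generic, then $p-q\le1$.*
2. *If $\pi$ is a discrete series representation, then $p=q$.*

For $g\in G_j$ and $x\in M_j(F)$, let $[g,x]\in G_{2j}$ be the matrix whose $2\times2$ block in position $(i,l)$ is $\begin{pmatrix}g_{il}&x_{il}\\0&g_{il}\end{pmatrix}$. This is the conjugate of $\begin{pmatrix}g&x\\0&g\end{pmatrix}$ by the shuffle permutation. These matrices form the Shalika group $S_j$, which has the characters
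$$\chi_c([g,x])=\theta(\operatorname{tr}g^{-1}x)\,|\det g|^c\qquad(c\in\mathbb C).$$

Let $\pi$ be a generic representation of $G_{2m}$. For $W$ in the Whittaker model $\mathcal W(\pi,\theta)$ and $\phi\in\mathcal S(F^m)$, the Jacquet–Shalika integral is
$$J_\theta(s,W,\phi)=\int_{N_m\backslash G_m}\int_{M_m/\mathfrak b_m}W([1,x][g,0])\,\theta(-\operatorname{tr}x)\,\phi(e_mg)\,|\det g|^s\,dx\,dg,$$
where $\mathfrak b_m$ is the space of upper triangular matrices.

As in [M2, §2], we take as given the facts that define the $L$-factor [JS, KR]. The integrals converge for $\operatorname{Re}s\gg0$ and are rational in $|\varpi|^s$. They span a fractional ideal $L(s,\pi,\wedge^2)\mathcal A$ of the ring $\mathcal A=\mathbb C[|\varpi|^{\pm s}]$.

Put $\widetilde W(g)=W(w\,{}^tg^{-1})$, with $w$ the antidiagonal permutation matrix, so that $\widetilde W\in\mathcal W(\pi^\vee,\theta^{-1})$. Let $\tau$ be the permutation matrix $(1\,2)(3\,4)\cdots(2m-1\ \,2m)$. It is the shuffle conjugate of the usual block swap, and it acts by right translation. Let $\widehat\phi$ be the Fourier transform of $\phi$.

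**Theorem B** ([M2, Theorem 4.1]). *There is a unit $\epsilon(s)$ of $\mathcal A$ such that, for all $W$ and $\phi$,*
$$\frac{J_{\theta^{-1}}(1-s,\tau\widetilde W,\widehat\phi)}{L(1-s,\pi^\vee,\wedge^2)}=\epsilon(s)\,\frac{J_\theta(s,W,\phi)}{L(s,\pi,\wedge^2)}.$$

### Previous proofs

Matringe proves Theorem A by induction. He uses the Bernstein–Zelevinsky filtration, the computations of [M1], Zelevinsky's classification of discrete series and generic representations, and the formulas for their derivatives.

Prasad [P] extends part 1 to symmetric spaces in characteristic different from 2, using the Bernstein–Zelevinsky constructibility theorem and an analysis of unipotent orbits. See also [GS]. That method does not exclude $p=q+1$ in part 2.

Kewat and Raghunathan [KR] proved Theorem B globally, for local components of cusp forms. Matringe's proof of the general case turns Shalika forms into linear periods by an integral of Friedberg and Jacquet. It continues that integral by Godement–Jacquet theory, and then applies the filtration and [M1]. Cogdell and Matringe [CM] treat odd $n$ by the same route, using asymptotic expansions to control the integral.

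There are two recent proofs in characteristic zero. Raghunathan's [Ra] uses globalization and analytic families. That of Jiang, Liu, Sun and Tian [JLST] uses open orbit integrals, and assumes in the $p$-adic case that the cuspidal support lies on the torus. Both also identify $\epsilon(s)$, which is not part of Theorem B.

### What is new

The theorems are Matringe's. The contribution is their proofs, which to my knowledge are new. They use no classification of representations, no filtration or formulas for derivatives, and no auxiliary zeta integrals or asymptotics. The proof of Theorem B does not involve linear periods. No step depends on the characteristic of $F$.

We use four textbook facts, none of which concerns linear or Shalika periods. For $0<k<n$, let $V_k$ be the unipotent radical of the standard parabolic subgroup of type $(k,n-k)$. Put $z_k=\operatorname{diag}(\varpi I_k,I_{n-k})$. Call $c\in\mathbb C$ a *$k$-exponent* of $\pi$ if some nonzero $V_k$-invariant form on $\pi$ satisfies $\lambda(z_kv)=c\lambda(v)$ for all $v$. Let $\pi$ be irreducible.

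- **(J)** The Jacquet modules of $\pi$ have finite length. In particular, $\pi$ has finitely many $k$-exponents [BZ1, BZ2].
- **(C)** (Casselman's criterion.) If $\pi$ is a discrete series representation with unitary central character, its $k$-exponents satisfy $|c|<|\varpi|^{k(n-k)/2}$ [W, III.1.1].
- **(R)** (Rodier's heredity.) If $\pi$ is generic and embeds in the representation parabolically induced from an irreducible $\sigma_1\otimes\sigma_2$, then $\sigma_1$ is generic [Ro, BZ2].
- **(GK)** The Whittaker functionals on $\pi$ form a space of dimension at most one [BZ1].

Theorem A uses (J), (C) and (R). Theorem B uses (J) and (GK).

Several ideas are borrowed. Lemma 1 is a form of Frobenius reciprocity [BZ1]. Section 3 is a local version of the Fourier expansion used for global periods of cusp forms in [FJ]. Its use of transposition resembles Chan and Savin's comparison of left and right derivatives. Section 4 is modelled on the global unfolding of [JS], and discards exceptional values of $s$ as in the Rankin–Selberg theory of Jacquet, Piatetski-Shapiro and Shalika.

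## 2. The lemma

Let $R$ be a closed subgroup of $G_n$, acting continuously and linearly on the right on a finite-dimensional $F$-vector space $Y$. It acts on $\mathcal S(Y)$ by $(h\phi)(\xi)=\phi(\xi h)$. Let $E$ be a smooth $R$-module, and let $B:E\times\mathcal S(Y)\to\mathbb C$ be bilinear with
$$B(hv,h\phi)=\chi(h)B(v,\phi)\qquad(h\in R)\tag{1}$$
for a character $\chi$.

Let $\operatorname{supp}B$ be the closure of the union of the supports of the distributions $B(v,\cdot)$. If $Z\supset\operatorname{supp}B$ is closed, these are distributions on $Z$. They can therefore be restricted to open subsets of $Z$.

**Lemma 1.** *Let $Z\supset\operatorname{supp}B$ be closed and $R$-stable, and let $X$ be an $R$-orbit that is open in $Z$. Suppose $X$ carries a nonzero positive Radon measure with $d(\xi h)=\delta(h)\,d\xi$. Then on $X$,
$$B(v,\cdot)=\lambda_\xi(v)\,d\xi$$
for a unique locally constant function $\xi\mapsto\lambda_\xi(v)$.*

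*For each $\xi\in X$, with stabilizer $R_\xi$, the map $\lambda_\xi$ is an $(R_\xi,\chi\delta)$-form on $E$. It depends linearly on $B$, and it is nonzero if $\operatorname{supp}B$ meets $X$.*

*Proof.* Let $K\subset\ker\chi$ be a compact open subgroup of $R$ fixing $v$. Both $B(v,\cdot)$ and $d\xi$ are $K$-invariant. The $K$-orbits in $X$ are compact and open, since the orbit maps $R\to X$ are open by Baire's theorem. Averaging test functions over $K$ shows that on each $K$-orbit, $B(v,\cdot)$ is a constant multiple of $d\xi$. This gives the density. It is clearly unique, hence linear in $v$ and in $B$.

A change of variables in (1) gives
$$\lambda_\xi(hv)=\chi(h)\delta(h)\,\lambda_{\xi h}(v).$$
So $\lambda_\xi$ is an $(R_\xi,\chi\delta)$-form. If it vanishes for one $\xi$, it vanishes for all $\xi\in X$, and then $\operatorname{supp}B\subset Z\smallsetminus X$. ∎

**Fourier transforms.** Let $U=1+\mathfrak u$ be normalized by $R$, where $\mathfrak u\subset M_n(F)$ is a subspace with $\mathfrak u^2=0$. Let $\lambda$ be an $(R,\chi)$-form on a smooth $RU$-module $E$. Take $Y=\mathfrak u^*$, with $(\xi h)(x)=\xi(hxh^{-1})$. Using dual Haar measures, put
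$$B_\lambda(v,\phi)=\int_{\mathfrak u}\lambda((1+x)v)\Big(\int_Y\phi(\xi)\,\theta(-\xi(x))\,d\xi\Big)dx.$$
The inner integral lies in $\mathcal S(\mathfrak u)$, so the outer one is a finite sum. Equation (1) holds because the Jacobians on $\mathfrak u$ and $Y$ cancel.

Write $\theta_x(\xi)=\theta(\xi(x))$. Directly from the definition,
$$B_\lambda((1+x)v,\phi)=B_\lambda(v,\theta_x\phi),\qquad B_\lambda(v,\mathbf 1_L)=\lambda(v),$$
where $L\subset Y$ is any lattice that is large enough in terms of $v$. These two identities give the following.

- **(F1)** If $\lambda((1+x)v)=c\lambda(v)$ for some $x$ and all $v$, then $\theta_x=c$ on $\operatorname{supp}B_\lambda$. Indeed, $\theta_x-c$ annihilates each $B_\lambda(v,\cdot)$.
- **(F2)** If $\lambda\ne0$, then $\operatorname{supp}B_\lambda\ne\emptyset$. If $\operatorname{supp}B_\lambda\subset\{0\}$, then $\lambda$ is $U$-invariant.
- **(F3)** The forms that Lemma 1 attaches to $B_\lambda$ satisfy $\lambda_\xi((1+x)v)=\theta(\xi(x))\lambda_\xi(v)$.

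## 3. Proof of Theorem A

Let $\lambda\neq0$ be an $(H,\mu)$-form on $\pi$, and write $\mu(g,1)=\mu_1(\det g)$. Take its Fourier transform along
$$U=V_p=\left\{\begin{pmatrix}I_p&x\\0&I_q\end{pmatrix}\right\}.$$
The pairing $\operatorname{tr}(\xi x)$ identifies $Y$ with $M_{q\times p}(F)$. An element $(g,\kappa)\in H$ acts by $\xi\mapsto\kappa^{-1}\xi g$.

Let $i\le q$ be the largest rank of a matrix in $\operatorname{supp}B_\lambda$, and put $k=p-i$. Then $k\ge p-q$. If $k=0$, then $p=q$ and there is nothing to prove. So assume $k\ge1$.

Let $Z$ be the set of matrices of rank at most $i$, and $X$ the set of those of rank $i$. The group $GL_q(\mathcal O)$ is transitive on the $i$-dimensional subspaces of $F^q$, and $G_p$ is transitive on the matrices with a given column space. So $X$ is an orbit of $R=G_p\times GL_q(\mathcal O)$. It carries the measure
$$\phi\longmapsto\int_{GL_q(\mathcal O)}\int_{\substack{y\in M_{i\times p}(F)\\ \operatorname{rank}y=i}}\phi\left(\kappa\begin{pmatrix}y\\0\end{pmatrix}\right)dy\,d\kappa,$$
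for which $\delta(g,\kappa)=|\det g|^i$. (For $i=0$ this is a point mass.)

Take $\xi=\begin{pmatrix}0&I_i\\0&0\end{pmatrix}\in X$, whose first $k$ columns vanish. By Lemma 1, $\lambda_\xi\ne0$. The point $\xi$ is fixed by every $\begin{pmatrix}a&*\\0&I_i\end{pmatrix}\in G_p$. Also $\xi x=0$ whenever $x$ is supported in its first $k$ rows. Hence Lemma 1 and (F3) give
$$\lambda_\xi\left(\begin{pmatrix}a&*\\0&I_{n-k}\end{pmatrix}v\right)=\mu_1(\det a)\,|\det a|^i\,\lambda_\xi(v)\qquad(a\in G_k).\tag{2}$$
Both parts of the theorem follow from this formula.

**Part 1.** By (2), the Jacquet module $\pi_{V_k}$ has a nonzero $(G_k\times G_{n-k})$-quotient on which $G_k$ acts by a character. Pass to an irreducible quotient, using (J). By Frobenius reciprocity, $\pi$ embeds in a representation induced from $\sigma_1\otimes\sigma_2$, with $\sigma_1$ a character of $G_k$. By (R), this character is generic, which forces $k=1$. Hence $p-q\le1$.

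**Part 2.** After twisting $\pi$ and $\mu$, we may assume that $\pi$ has unitary central character. Write $|\mu_1|=|\cdot|^\alpha$ with $\alpha$ real. By (2), $\pi$ has a $k$-exponent of absolute value $|\varpi|^{k(\alpha+i)}$. Since $n-k=q+i$, (C) gives
$$\alpha>\frac{q-i}{2}\ge0.\tag{3}$$
Thus $p>q$ implies $\alpha>0$.

The representation $g\mapsto\pi({}^tg^{-1})$ is also a discrete series representation with unitary central character, and $\lambda$ is an $(H,\mu^{-1})$-form on it. So $p>q$ also implies $-\alpha>0$. Therefore $p=q$. ∎

## 4. Proof of Theorem B

Let $n=2m$ and let $\pi$ be generic. "Almost all $c$" means all $c$ outside finitely many values of $|\varpi|^c$.

Let $U_k$ be the unipotent radical of $P_k$. It consists of the matrices $1+ye_k$, where $y$ is a column with last entry $0$. Its dual space $Y$ is the space of rows $F^k/Fe_k$, on which $P_k$ acts by right multiplication. The character $\theta(u)=\theta(u_{k-1,k})$ of $U_k$ is fixed by $P_{k-1}$. We can therefore define smooth $P_k$-modules $E_k$ by
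$$E_n=\pi,\qquad E_{k-1}=E_k/\langle uv-\theta(u)v: u\in U_k,\ v\in E_k\rangle.$$

Let $D_j(c)$ be the space of $(S_j\cap P_{2j},\chi_c)$-forms on $E_{2j}$. Since $S_1\cap P_2=U_2$, the elements of $D_1(c)$ are Whittaker functionals on $\pi$. So $\dim D_1(c)\le1$ by (GK).

**Proposition 2.** *For $2\le j\le m$ and almost all $c$, the space $D_j(c)$ embeds in $D_{j-1}(c+2)$. Hence $\dim D_m(c)\le1$ for almost all $c$.*

*Proof.* Write a row of even length as $(a,b)$, where $a$ lists its odd-numbered entries and $b$ its even-numbered entries. Then
$$(a,b)[g,x]=(ag,\ ax+bg).\tag{4}$$
In particular, $S_j\cap P_{2j}=\{[g,x]:g\in P_j\}$. Let $\lambda\in D_j(c)$.

*Step 1: transform $\lambda$ along $U_{2j}$, with $R=S_j\cap P_{2j}$.* If $x$ vanishes outside its last column, then $[1,x]\in U_{2j}$ and $\chi_c([1,x])=\theta(x_{jj})$. By (F1), $B_\lambda$ is supported on
$$Z=\{(e_j,b):b\in F^j/Fe_j\}.$$
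By (4), $Z$ is a single $R$-orbit, and the measure $db$ has $\delta([g,x])=|\det g|$. Put $\lambda'=\lambda_{(e_j,0)}$. The linear map $\lambda\mapsto\lambda'$ is injective, by Lemma 1 and (F2). By (F3), $\lambda'$ is a form on $E_{2j-1}$.

The stabilizer of $(e_j,0)$ contains $S_{j-1}$, so $\lambda'$ is an $(S_{j-1},\chi_{c+1})$-form. The stabilizer also contains $[u,0]$ for every $u=1+ye_j\in U_j$, so these elements fix $\lambda'$.

The matrix $[u,0]$ has the entry $y_l$ in the positions $(2l-1,2j-1)$ and $(2l,2j)$, for $l<j$. It is the product of an element of $U_{2j-1}$ and an element of $U_{2j}$ on which $\theta$ is trivial. The second factor fixes $\lambda'$, so the first does too. Thus $\lambda'$ is fixed by every element of $U_{2j-1}$ whose off-diagonal entries lie in odd-numbered rows.

*Step 2: transform $\lambda'$ along $U_{2j-1}$, with $R=S_{j-1}$.* By the last sentence and (F1), $B_{\lambda'}$ is supported on
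$$Z=\{(0,b):b\in F^{j-1}\}.$$
By (4), $X=Z\smallsetminus\{0\}$ is a single orbit, and again $\delta([g,x])=|\det g|$. Put $\lambda''=\lambda'_{(0,e_{j-1})}$. Since $(0,e_{j-1})=e_{2j-2}$, Lemma 1 and (F3) show that $\lambda''\in D_{j-1}(c+2)$.

Suppose that $\lambda\ne0$ and $\lambda''=0$. Then $\lambda'\neq0$, and $\lambda'$ is $U_{2j-1}$-invariant by Lemma 1 and (F2). As a form on $\pi$, it transforms by $\theta$ under each $U_l$ with $l\ge2j$, and these characters are trivial on $U_l\cap V_{2j-2}$. So $\lambda'$ is $V_{2j-2}$-invariant.

Finally, $z_{2j-2}=[\varpi I_{j-1},0]$ lies in $S_{j-1}$. Hence $|\varpi|^{(j-1)(c+1)}$ is a $(2j-2)$-exponent of $\pi$. By (J), this is impossible for almost all $c$. ∎

Now let $[g,x]\in S_m$ act on $F^m$ through $g$. Let $\mathcal B_s$ be the space of bilinear forms on $\pi\times\mathcal S(F^m)$ that satisfy (1) with $R=S_m$ and $\chi=\chi_{-s}$.

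Lemma 1, with $X=F^m\smallsetminus\{0\}$ and $\xi=e_m$, gives a linear map $\mathcal B_s\to D_m(1-s)$. A nonzero element of its kernel has the form $\lambda_0(v)\phi(0)$. By (1), the central character of $\pi$ then satisfies $\omega_\pi(\varpi)=|\varpi|^{-ms}$. So the map is injective for almost all $s$, and Proposition 2 gives
$$\dim\mathcal B_s\le1\quad\text{for almost all }s.\tag{5}$$

It remains to make the usual deduction. Put
$$B_s(W,\phi)=\frac{J_\theta(s,W,\phi)}{L(s,\pi,\wedge^2)},\qquad \widetilde B_s(W,\phi)=\frac{J_{\theta^{-1}}(1-s,\tau\widetilde W,\widehat\phi)}{L(1-s,\pi^\vee,\wedge^2)}.$$
A change of variables shows that $B_s\in\mathcal B_s$ for $\operatorname{Re}s\gg0$, and hence for all $s$.

For $h=[g,x]$, put $h^*=\tau\,{}^th^{-1}\tau=[{}^tg,{}^tx]^{-1}$. Replacing $(W,\phi)$ by $(hW,h\phi)$ replaces $(\tau\widetilde W,\widehat\phi)$ by $(h^*\tau\widetilde W,\ |\det g|^{-1}h^*\widehat\phi)$. This multiplies $\widetilde B_s$ by
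$$\theta(\operatorname{tr}g^{-1}x)\,|\det g|^{1-s}\,|\det g|^{-1}=\chi_{-s}(h).$$
So $\widetilde B_s\in\mathcal B_s$ as well.

By the definition of the $L$-factors, both forms take values in $\mathcal A$ as functions of $s$. For the same reason, there are $T,T'\in\pi\otimes\mathcal S(F^m)$ with $B_s(T)=\widetilde B_s(T')=1$ for all $s$. Put $\epsilon(s)=\widetilde B_s(T)\in\mathcal A$.

By (5), $\widetilde B_s=\epsilon(s)B_s$ for almost all $s$, and hence identically. Evaluating at $T'$ gives $\epsilon(s)B_s(T')=1$, so $\epsilon(s)$ is a unit. ∎

## 5. Two complements

Neither is needed for the proofs above.

### 5.1. From linear periods to Shalika functionals

The last result of [M2], Theorem 6.1, is a criterion for a generalized Steinberg representation to have a linear or Shalika model. It combines published results with the following statement. In [M2] that statement comes from a theorem of Kato and Takano and the $L^2$ unfolding of Sakellaridis and Venkatesh. Section 3 gives it directly.

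**Corollary 3.** *A discrete series representation of $G_{2m}$ with a nonzero $(G_m\times G_m)$-invariant form $\lambda$ has a nonzero Shalika functional.*

*Proof.* The central character is trivial. In Section 3 we have $p=q=m$ and $\alpha=0$. If $i<m$, then $k\ge1$ and (3) gives a contradiction. So $\operatorname{supp}B_\lambda$ meets the open orbit $X=G_m$ of $R=H$ in $Z=M_m(F)$.

Give $X$ the additive Haar measure and take $\xi=I_m$. Its stabilizer is the diagonal copy of $G_m$, on which $\delta=1$. By Lemma 1 and (F3), $\lambda_\xi$ is a nonzero Shalika functional. ∎

The remaining steps towards that criterion are the results of Jacquet–Rallis, Kewat and Kewat–Raghunathan quoted in [M2], and a Clebsch–Gordan computation. I claim no simplification of those steps, nor of the general unfolding theorem.

### 5.2. Theorem A(1) from the definitions alone

Fact (R), and indeed every cited result, can be avoided in part 1. We use test vectors of the kind introduced by Howe and Rodier.

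Genericity does not depend on $\theta$, so take $\theta$ trivial on $\varpi\mathcal O$ but not on $\mathcal O$. Let $\Lambda$ be a Whittaker functional, and choose $v$ with $\Lambda(v)=1$. Choose $r\geq 1$ so that $K=1+\varpi^rM_n(\mathcal O)$ fixes $v$ and $\mu_1$ is trivial on $1+\varpi^r\mathcal O$. Define a character of $K$ by
$$\psi(1+\varpi^rA)=\theta\Big(\sum_lA_{l,l+1}\Big).$$
Put $t=\operatorname{diag}(\varpi^r,\varpi^{2r},\dots,\varpi^{nr})$.

Every $\kappa\in K$ is a product $ub$, with $u\in K\cap N_n$ and $b\in K$ lower triangular. Since $tbt^{-1}\in K$, we get $\Lambda(t\kappa t^{-1}v)=\psi(\kappa)$. So the vector
$$v_0=\int_K\psi(\kappa)^{-1}\,\kappa t^{-1}v\,d\kappa$$
satisfies $\Lambda(tv_0)\ne0$, and $K$ acts on it by $\psi$. By irreducibility, $\lambda(gv_0)\ne0$ for some $g\in G_n$. It follows that $\psi$ is trivial on $K\cap g^{-1}G_pg$.

Let $x$ be an integral column and $y$ an integral row such that $gx$ and $yg^{-1}$ are supported in the first $p$ coordinates. Then $1+\varpi^rcxy\in K\cap g^{-1}G_pg$ for all $c\in\mathcal O$. Hence
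$$\sum_lx_ly_{l+1}\equiv0\pmod\varpi.$$
The reductions of such $x$, and of such $y$, fill out two $p$-dimensional subspaces of $(\mathcal O/\varpi)^n$. These subspaces are orthogonal for a pairing of rank $n-1$. Therefore $p-1\le n-p=q$. ∎
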